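\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{mainproblem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\but{\setminus}\def\eps{\varepsilon}
\def\derlim#1{\lim\nolimits^{#1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}

\begin{document}

\title{The kernel and the cokernel of Alexandroff's homomorphism}
\author{Claude}
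\date{Autonomous unpublished manuscript}

\begin{abstract}
For a metrizable space, the map $\tau_n$ from \v Cech homology with compact supports to \v Cech homology and its
counterpart $\tau^n$ in cohomology are instances of the map $\colim\,\lim\to\lim\,\colim$.
Melikhov asked for their kernels and cokernels, and found them for the homology of coronated polyhedra and
the cohomology of local compacta.

We compute both kernels for every metrizable space. We also compute the cokernels in the two cases that he left
open: the homology of local compacta and the cohomology of coronated polyhedra.
The answers are given by $\Hom$ and $\Ext$ in terms of (co)homology with coefficients in $\Q$ and $\Q/\Z$,
and hold in ZFC.
For $n\ge1$, every homomorphism of countable abelian groups is $\tau_n$ of some local compactum.
If $\lim^1$ of the Marde\v si\'c--Prasolov system vanishes, then for local compacta the cokernel of $\tau_n$ embeds in
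$\lim^2$ of the $(n+1)$st homology of the nerves. This $\lim^2$ can be nonzero in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A space that is neither compact nor triangulable can be approximated from within by compact sets and from without
by ANRs. One approximation leads to a direct limit and the other to an inverse limit, and the resulting
(co)homology depends on which of the two is taken first. This paper measures that dependence.

Let $X$ be a metrizable space, embedded as a closed subset in a convex subset $W$ of a normed space.
Let $K$ run over the compact subsets of $X$ and $U$ over the open neighborhoods of $X$ in $W$.
In the notation of Melikhov \cite{M1}, put
\begin{align*}
qH_n(X)&=\lim_U H_n(U),& pH_n(X)&=\colim_K qH_n(K),\\
qH^n(X)&=\lim_K H^n(K),& pH^n(X)&=\colim_U qH^n(U).
\end{align*}
Here $H^n$ is \v Cech cohomology and $H_n$ is Steenrod--Sitnikov homology, which for ANRs is singular homology.
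Thus $qH_n$ is \v Cech homology and $pH_n$ is \v Cech homology with compact supports.
The inclusions $K\subset X\subset U$ induce \emph{Alexandroff's homomorphisms}
\[\tau_n\colon pH_n(X)\to qH_n(X),\qquad \tau^n\colon pH^n(X)\to qH^n(X).\]

\begin{mainproblem}[{\cite[Problem I]{M1}}]
Determine $\ker$ and $\coker$ of $\tau_n$ and of $\tau^n$.
\end{mainproblem}

\subsection{Earlier work}
Examples of Alexandroff and Mishchenko show that $\tau_n$ can fail to be injective and can fail to be surjective
(see \cite[\S3.1]{M1}). The general results concern two classes of spaces, which correspond to each other under
Alexander duality. A \emph{local compactum} is a locally compact separable metrizable space. A \emph{coronated
polyhedron} (\emph{coronated ANR}) is a metrizable space that becomes a polyhedron (an ANR) when a suitable compact
set is removed \cite{M3}.

The main theorem of \cite{M1} treats $\tau_n$ for coronated polyhedra and $\tau^n$ for local compacta.
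In both cases $\tau$ is onto, and its kernel is a quotient $\lim^1/\lim^1_{\rm fg}$ of the derived limit of an inverse
sequence. The other two cases are harder, because there the inverse limit is taken over a set of uncountable
cofinality. For local compacta Melikhov proved that $\tau_0$ is onto. For $n>0$ he obtained a conditional result,
recalled in \S\ref{intro-lim2}, and conjectured that $\tau_n$ is always onto.

Related work replaces the inverse limit by a homotopy limit \cite{MP}, \cite{BBM}, or modifies the derived limits
\cite{M2}. It does not determine the kernel or the cokernel of $\tau$.

\subsection{On the kernel and the cokernel}
Fix $n\ge0$. For a divisible group $D$ put
\begin{align*}
V_K(D)&=\coker\big(H^n(X;D)\to H^n(K;D)\big),& L_K&=H^n(K)/\text{torsion},\\
V_U(D)&=\coker\big(H_n(X;D)\to H_n(U;D)\big),& L_U&=H_n(U)/\text{torsion}.
\end{align*}
We treat homology and cohomology together. When $\tau=\tau_n$, the index $a$ will run over the sets $K$; when
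$\tau=\tau^n$, it will run over the sets $U$. Define $M_a$ and $C_a$ by the exact sequence
\[0\to M_a\to V_a(\Q)\to V_a(\Q/\Z)\to C_a\to0.\]
The inclusion $\Z\subset\Q$ induces maps $L_a\to M_a$, and hence a map
\[\theta\colon\colim_a\Ext(M_a,\Z)\to\colim_a\Ext(L_a,\Z).\]
Finally, let $\Omega$ denote the appropriate one of the groups
\begin{align*}
\Omega_n(X)&=\ker\big(\colim_K qH_n(X,K)\to pH_{n-1}(X)\big),\\
\Omega^n(X)&=\ker\big(\colim_U qH^{n+1}(U,X)\to pH^{n+1}(X)\big).
\end{align*}
Our first result holds for all spaces (see \S\ref{general}).

\begin{maintheorem}\label{thA}
For every metrizable space $X$, both for $\tau=\tau_n$ and for $\tau=\tau^n$, there are exact sequences
\begin{gather*}
0\to\colim_a\Ext(C_a,\Z)\to\ker\tau\to\colim_a\Hom(M_a,\Z)\to0,\\
0\to\ker\theta\to\coker\tau\to\Omega\to\coker\theta.
\end{gather*}
\end{maintheorem}

The term $\Omega$ vanishes in the two cases left open in \cite{M1} (see Theorems \ref{lc} and \ref{cor}).

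\begin{maintheorem}\label{thB}
(1) If $X$ is a local compactum, then $\Omega_n(X)=0$, and so $\coker\tau_n\simeq\ker\theta$.

(2) If $X$ is a coronated ANR, then $\Omega^n(X)=0$, and so $\coker\tau^n\simeq\ker\theta$.
\end{maintheorem}

Together with the theorem of Melikhov, this solves the Problem for local compacta and for coronated polyhedra, in
both homology and cohomology. For a local compactum exhausted by compact sets $K_l$, the answer depends only on the map
$H^n(K_l;\Q)\to H^n(K_l;\Q/\Z)$ of two inverse sequences of countable groups.
For general $X$ the solution is complete only as regards the kernels: we do not compute $\Omega$, which can contribute
to the cokernel (Remark \ref{omega}).

As long as the groups involved are countable, $\tau$ is subject to no restrictions in the two new cases
(see \S\ref{realization}).

\begin{maintheorem}\label{thC}
Let $\varphi\colon A\to B$ be any homomorphism of countable abelian groups.

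(1) For each $n\ge1$ there is a local compactum of dimension at most $n+1$ whose $\tau_n$ is isomorphic to $\varphi$.

(2) For each $n\ge3$ there is a coronated polyhedron in $S^{n+2}$ whose $\tau^n$ is isomorphic to $\varphi$.
\end{maintheorem}

In (1) neither the range of $n$ nor the bound on the dimension can be improved (Corollary \ref{criteria} and
Example \ref{zero}). In particular, the surjectivity conjecture of \cite{M1} fails.
The theorem also explains why our formulas look different from Melikhov's.
A quotient of $\lim^1$ of an inverse sequence is a cotorsion group \cite{WH}, whereas $\Z$ occurs here both as
a kernel and as a cokernel.

\subsection{On $\lim^2$}\label{intro-lim2}
Let $P_\alpha$ run over the nerves of the open covers of a local compactum $X$, and let $\mathbf A$ be
the Marde\v si\'c--Prasolov system \cite{MP}.
By \cite[Theorem C]{M1}, $\tau_n$ is onto under three hypotheses: $\lim^1\mathbf A=0$,
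$\lim^2H_{n+1}(P_\alpha)=0$, and the vanishing of $\lim^3$ on all systems of cofinality at most continuum.
As Bergfalk observed (see the footnote to that theorem), the first and the third appear to be incompatible.
The first alone is consistent with ZFC; for instance, it follows from the Proper Forcing Axiom \cite{DSV}.
We remove the third hypothesis and strengthen the conclusion. We also disprove the conjecture of \cite[\S4.2]{M1}
that the second hypothesis always holds (see \S\ref{lim2}).

\begin{maintheorem}\label{thD}
(1) Assume that $\lim^1\mathbf A=0$. Then for every local compactum and every $n$, the group $\coker\tau_n$ embeds in
$\lim^2H_{n+1}(P_\alpha)$.

(2) In ZFC, for each $n\ge1$ there is a local compactum of dimension at most $n+1$ such that
$\lim^2H_{n+1}(P_\alpha)\ne0$.
\end{maintheorem}

We do not know whether the vanishing of $\lim^2H_{n+1}(P_\alpha)$ implies the surjectivity of $\tau_n$ in ZFC alone.

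\section{Background}

\subsection{Homology and cohomology}
All groups are abelian. The open neighborhoods in $W$ of a closed set form an ANR expansion of that set, and
any two ANR expansions have isomorphic homology pro-groups \cite{MS}. We write pro-$H_n(X)$ for
$\big(H_n(U)\big)_U$. For pairs, $qH_n(X,K)$ is the limit of $H_n(U,U')$ over open neighborhoods $(U,U')$ of $(X,K)$,
and $qH^n(U,X)$ is the limit of $H^n(F,F\cap X)$ over compact $F\subset U$.

Let $D$ be a divisible group. The universal coefficient formulas for singular cohomology and for Steenrod homology
give
\begin{equation}\label{uct}
H^n(X;D)=\colim_U\Hom\big(H_n(U),D\big),\qquad H_n(X;D)=\colim_K\Hom\big(H^n(K),D\big).
\end{equation}
Suppose that $X$ is the union of compact sets $K_l$, each contained in the interior of the next. Then
\begin{equation}\label{petkova}
H^n(X;D)\to\lim_l H^n(K_l;D)\quad\text{is onto.}
\end{equation}
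This is a part of Petkova's exact sequence (see \cite[Theorem 1.1]{M3}). It follows from the homotopy extension theorem for
maps into $K(D,n)$.

\subsection{Pro-groups}
We work in the abelian category of pro-groups. Every morphism can be reindexed so as to become a level morphism, and
then its kernel and cokernel are computed levelwise. The functors $\lim^p$ are defined on this category and take
short exact sequences to long exact sequences \cite[\S15]{Ma}. An inverse sequence will be called a \emph{tower}.

For a pro-group $G=(G_\alpha)$ and a divisible group $D$, let $G^D=\colim_\alpha\Hom(G_\alpha,D)$ be the group of
morphisms $G\to D$. The functor $G\mapsto G^D$ is exact. If $G^D=0$ for all divisible $D$, then $G=0$, because
each $G_\alpha$ embeds in a divisible group. Consequently a quotient $I$ of $G$ is determined by the subgroups
$I^D\subset G^D$.

We say that a pro-group is \emph{of finite type} if it is isomorphic to a system of finitely generated groups.
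Subobjects and quotients inherit this property. For $G$ of finite type define $M(G)$ and $C(G)$ by the exact sequence
\[0\to M(G)\to G^\Q\to G^{\Q/\Z}\to C(G)\to0.\]
The following duality is essentially due to Roos and Jensen (cf.\ \cite{Je}). It is the reason why the uncountable
indexing sets cause no trouble.

\begin{lemma}\label{duality}
Let $G$ be of finite type. Then $\lim^pG=0$ for $p\ge2$, there is a natural isomorphism
$\lim^1G\simeq\Ext\big(M(G),\Z\big)$, and there is a natural exact sequence
\[0\to\Ext\big(C(G),\Z\big)\to\lim G\to\Hom\big(M(G),\Z\big)\to0.\]
\end{lemma}

\begin{proof}
Let each $G_\alpha$ be finitely generated, and put $M_\alpha=\Hom(G_\alpha,\Z)$ and $C_\alpha=\Ext(G_\alpha,\Z)$.
Then $M(G)=\colim M_\alpha$ and $C(G)=\colim C_\alpha$. We have natural exact sequences
\begin{gather*}
0\to\Hom(C_\alpha,\Q/\Z)\to G_\alpha\to\Hom(M_\alpha,\Z)\to0,\\
0\to\Hom(M_\alpha,\Z)\to\Hom(M_\alpha,\Q)\to\Hom(M_\alpha,\Q/\Z)\to0,
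\end{gather*}
where $\Hom(C_\alpha,\Q/\Z)$ is the torsion subgroup of $G_\alpha$.

For any direct system $A_\alpha$ and any divisible $D$ we have $\lim^p\Hom(A_\alpha,D)=0$ for $p>0$.
Indeed, the standard complex computing these groups is obtained by applying $\Hom(-,D)$ to the standard complex
computing the derived direct limits of $A_\alpha$, and direct limit over a directed set is exact.
So the second sequence gives $\lim^p\Hom(M_\alpha,\Z)\simeq\Ext^p\big(M(G),\Z\big)$ for all $p\ge0$.
The lemma now follows from the first sequence, since
$\Hom\big(C(G),\Q/\Z\big)\simeq\Ext\big(C(G),\Z\big)$ for the torsion group $C(G)$.
\end{proof}

\section{Alexandroff's homomorphism}

\subsection{Kernel and cokernel of $\tau$: arbitrary spaces}\label{general}
In both cases $\tau$ is the map $\colim_a\lim G_a\to\lim H$ induced by a compatible family of morphisms of pro-groups
$G_a\to H$. Namely,
\begin{itemize}
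\item for $\tau_n$ we take $G_K=\text{pro-}H_n(K)$ and $H=\text{pro-}H_n(X)$;
\item for $\tau^n$ we take $G_U=\big(H^n(F)\big)_F$, where $F$ runs over the compact subsets of $U$, and
$H=\big(H^n(K)\big)_K$.
\end{itemize}
Each $G_a$ is of finite type. For $G_K$ this holds because $K$ is the limit of a tower of compact polyhedra.
For $G_U$, the inclusion of a compact set $F$ in the ANR $U$ factors up to homotopy through a compact polyhedron.
Hence $H^n(F')\to H^n(F)$ has finitely generated image for some compact $F'\supset F$, and $G_U$ is isomorphic to the
system of these images.

We denote the kernel, the image and the cokernel of $G_a\to H$ by $N_a$, $I_a$ and $J_a$.

\begin{proof}[Proof of Theorem \ref{thA}]
By \eqref{uct}, the map $H^D\to G_a^D$ is $H^n(X;D)\to H^n(K;D)$ in the first case and $H_n(X;D)\to H_n(U;D)$ in the
second. By exactness, $N_a^D=V_a(D)$. Therefore
\[M(N_a)=M_a,\qquad C(N_a)=C_a,\qquad M(G_a)=L_a.\]
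Since $N_a$ is of finite type, $\lim^2N_a=0$, and we have exact sequences
\begin{gather*}
0\to\lim N_a\to\lim G_a\to\lim I_a\to\derlim1N_a\to\derlim1G_a\to\derlim1I_a\to0,\\
0\to\lim I_a\to\lim H\to\lim J_a\to\derlim1I_a.
\end{gather*}
Pass to the direct limit over $a$. We get $\ker\tau=\colim\lim N_a$, and Lemma \ref{duality} yields the first
sequence of the theorem.

By the same lemma, $\colim\lim^1N_a\to\colim\lim^1G_a$ is the map $\theta$. Hence
\[(\colim\lim I_a)/\im\tau\simeq\ker\theta,\qquad\colim\derlim1I_a\simeq\coker\theta.\]
This gives the second sequence of the theorem, with $\colim\lim J_a$ in place of $\Omega$.
It remains to identify these two groups. The exact sequence of a pair shows that $J_K$ is the kernel of
$\text{pro-}H_n(X,K)\to\text{pro-}H_{n-1}(K)$, and that $J_U$ is the kernel of
$\big(H^{n+1}(F,F\cap X)\big)_F\to\big(H^{n+1}(F)\big)_F$. Both $\lim$ and $\colim$ preserve kernels, so
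$\colim\lim J_a=\Omega$.
\end{proof}

We note for later use that
\begin{equation}\label{supports}
\lim H=\colim_a\lim I_a\quad\text{whenever }\Omega=0.
\end{equation}

\subsection{Cokernel of $\tau$: homology}\label{homology}
Let $X$ be a local compactum. Combining an embedding in the Hilbert cube with a proper function $X\to[0,\infty)$, we
may take $W=I^\infty\times[0,\infty)$. For $S\subset W$ let $S_{\le l}$, $S_{\ge l}$ and $S_{>l}$ be the parts of $S$
where the last coordinate satisfies the indicated inequality.

The sets $K_l=X_{\le l}$, $l\in\N=\{0,1,\dots\}$, are cofinal among the compact subsets of $X$.
We write $G_l$, $N_l$, $M_l$, etc.\ for $G_{K_l}$, $N_{K_l}$, $M_{K_l}$, etc.
As $U$ varies, $U_{\le l}$ runs over all open neighborhoods of $K_l$ in the absolute retract $W_{\le l}$.
So $G_l\to H$ is represented by the maps $H_n(U_{\le l})\to H_n(U)$. Put
\[E^k_l(U)=H_k(U,U_{\le l}),\qquad E^k_l=\big(E^k_l(U)\big)_U.\]

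\begin{lemma}\label{tails}
(a) Every element of $E^k_m(U)$ maps to zero in $E^k_l(U)$ for all large $l$.

(b) If $U_{>l-1}\subset U'$, then $E^k_l(U\cap U')\to E^k_l(U)$ is an isomorphism.

(c) For any neighborhoods $U^0,U^1,\dots$ of $X$ there is a neighborhood $U$ such that $U_{>l-1}\subset U^l$ for all $l$.
\end{lemma}

\begin{proof}
Part (a) holds because singular chains have compact support. For (b), excise $U_{\le l-1}$ and
$(U\cap U')_{\le l-1}$; the resulting pairs coincide. For (c), the closed sets $W_{\ge l-1}\but U^l$ miss $X$ and
form a locally finite family. Let $U$ be the complement of their union.
\end{proof}

The next proof is a diagonal argument of the kind used to relate compact supports to additivity
(cf.\ \cite{MP}, \cite{BBM}).

\begin{theorem}\label{lc}
If $X$ is a local compactum, then $\colim_l\lim E^n_l=0$. In particular, $\Omega_n(X)=0$.
\end{theorem}

\begin{proof}
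Let $x\in\lim E^n_m$, and suppose that its image $x_l\in\lim E^n_l$ is nonzero for every $l\ge m$.
Choose $U^l$ with $x_l(U^l)\ne0$, and let $U$ be given by Lemma \ref{tails}(c).
By part (a) of the lemma, $x_l(U)=0$ for some $l\ge m$. By part (b), $x_l(U\cap U^l)=0$.
Hence $x_l(U^l)=0$, a contradiction. The last assertion follows since $J_l$ embeds in $E^n_l$.
\end{proof}

By \eqref{petkova}, $V_l(D)$ is the cokernel of $\lim_mH^n(K_m;D)\to H^n(K_l;D)$.
So $M_l$ and $C_l$ are countable, and can be read off from the towers $H^n(K_l;\Q)$ and $H^n(K_l;\Q/\Z)$.

\begin{corollary}\label{criteria}
Let $X$ be a local compactum.

(a) Suppose that the tower $H^n(K_l;\Q)$ is Mittag-Leffler; for instance, that its terms are finite-dimensional.
Then $\tau_n$ is onto and $\ker\tau_n\simeq\colim\Ext(C_l,\Z)$.

(b) If $\dim X\le n$, then $\tau_n$ is an isomorphism.
\end{corollary}

\begin{proof}
In (a), for each $l$ there is an $m$ such that $V_m(\Q)\to V_l(\Q)$ is zero, and then $M_m\to M_l$ is zero.
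In (b), $H^{n+1}(X,K_l;D)=0$, so $V_l(D)=0$.
\end{proof}

\subsection{Cokernel of $\tau$: cohomology}

\begin{theorem}\label{cor}
If $X$ is a coronated ANR, then $\colim_UqH^k(U,X)=0$ for all $k$. In particular, $\Omega^n(X)=0$.
\end{theorem}

\begin{proof}
We may assume that $X\but K$ is an ANR for a nonempty compact $K\subset X$.
Let $y\in qH^k(U,X)$. Thus $y$ is a thread of classes $y_F\in H^k(F,F\cap X)$, where $F\subset U$ is compact.

We first claim that for some $\eps>0$ the closed $3\eps$-neighborhood $B$ of $K$ in $W$ lies in $U$, and $y_F=0$ for all
compact $F\subset B$. Otherwise, for each large $i$ there is a compact set $F_i\subset U$ within distance $1/i$ of $K$
such that $y_{F_i}\ne0$. The set $F=K\cup\bigcup_iF_i$ is compact. Since $H^k(K,K\cap X)=0$, the continuity of \v Cech
cohomology implies that $y_F$ vanishes on some closed neighborhood of $K$ in $F$. This neighborhood contains $F_i$ for
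large $i$, which is a contradiction.

The ANR $X\but K$ is closed in $W\but K$, so there is a retraction $r\colon O\to X\but K$ of an open subset $O$ of
$W\but K$. After shrinking $O$, we may assume that for each $z\in O$ the segment from $z$ to $r(z)$ lies in $U$ and has
length less than $\eps$. Put
\[U'=O\cup\{z\in W\mid d(z,K)<\eps\}.\]
Choose a continuous $\lambda\colon W\to[0,1]$ equal to $0$ where $d(z,K)\le\eps$ and to $1$ where $d(z,K)\ge2\eps$.
Define a homotopy $\rho_t\colon U'\to U$ by
\[\rho_t(z)=z+t\lambda(z)\big(r(z)-z\big)\ \text{ for }z\in O,\qquad\rho_t(z)=z\ \text{ for }d(z,K)<\eps.\]
It starts at the inclusion, keeps $X$ fixed, and satisfies $\rho_1(U')\subset X\cup B$.

Let $F\subset U'$ be compact and let $F'=\rho_1(F)$. The track of $F$ under $\rho_t$ is a compact subset of $U$, so
$y_F=\rho_1^*(y_{F'})$. Since $F'$ is the union of the compact sets $F'\cap X$ and $F'\cap B$, the restriction
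\[H^k(F',F'\cap X)\to H^k(F'\cap B,\,F'\cap B\cap X)\]
is an isomorphism. It takes $y_{F'}$ to $y_{F'\cap B}=0$. Hence $y_F=0$, and $y$ maps to zero in $qH^k(U',X)$.
\end{proof}

This completes the proof of Theorem \ref{thB}.

\subsection{Examples}

\begin{example}\label{zero}
Let $n=0$, and write $\Z^Y$ for the group of locally constant functions $Y\to\Z$.
By N\"obeling's theorem, $\Z^K$ is free and the image $S_K$ of $\Z^X$ is a direct summand in it (see \cite[\S3.1]{M1}).
A locally constant function on $X$ takes finitely many values on $K$, so $V_K(D)=(\Z^K/S_K)\otimes D$.
Hence $M_K=\Z^K/S_K$ is free and $C_K=0$. Thus for every metrizable $X$,
\[\ker\tau_0\simeq\colim_K\Hom(\Z^K/S_K,\Z).\]
Also $\ker\theta=0$, so we recover Melikhov's result that $\tau_0$ is onto for local compacta.

For instance, let $X=\big(\{0,1,\frac12,\frac13,\dots\}\times[-1,1]\big)\but\{(0,0)\}$, for which $\tau_0$ is known to be
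non-injective \cite[\S3.2]{M1}. Take $K_l=X\but\big([0,\frac1l)\times(-\frac1l,\frac1l)\big)$, $l\ge2$.
The difference between the values on the upper and the lower pieces identifies $M_l$ with the group of locally constant
functions on $\{0\}\cup\{\frac1i\mid i>l\}$. This group is freely generated by the indicators of the sets
$\{0\}\cup\{\frac1i\mid i\ge k\}$, $k>l$. Therefore $\ker\tau_0\simeq\colim_l\prod_{k>l}\Z=\prod\Z/\bigoplus\Z$.
\end{example}

\begin{remark}\label{omega}
The term $\Omega$ cannot be omitted from Theorem \ref{thA}. In \cite[\S3.2]{M1} one finds a space
$Y\subset\R^3\but\ell$, where $\ell$ is a line, and a class in $qH_1(Y)$ with nonzero image in $H_1(\R^3\but\ell)$.
Every compact $K\subset Y$ lies in a finite disjoint union of boxes that miss $\ell$.
So this class does not lie in any $\lim I_K$, and its image in $\Omega_1(Y)$ is nonzero.
\end{remark}

\subsection{Realization of homomorphisms}\label{realization}
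We first reduce Theorem \ref{thC} to algebra by a mapping telescope construction.

\begin{lemma}\label{telescope}
Let $n\ge1$. Let $G_{l,j}$, $l,j\in\N$, be finitely generated groups with $G_{l,0}=0$. Suppose that we are given
\emph{bonding maps} $G_{l,j+1}\to G_{l,j}$ and \emph{shifts} $G_{l,j}\to G_{l+1,j}$ that commute with each other.
Then there is a local compactum $X$ of dimension at most $n+1$ with a proper function $X\to[0,\infty)$ such that
$G_l\simeq(G_{l,j})_j$ for each $l$, and $G_l\to G_{l+1}$ is given by the shifts.
\end{lemma}

\begin{proof}
Choose a finite wedge $\Gamma_{l,j}$ of $n$-spheres, and attach finitely many $(n+1)$-cells to it, so as to get a
complex $P_{l,j}$ with $\pi_n(P_{l,j})=G_{l,j}$. Then also $H_n(P_{l,j})=G_{l,j}$. We take $P_{l,0}$ to be a point.
Realize the bonding maps and the shifts by based cellular maps
\[f_{l,j}\colon P_{l,j+1}\to P_{l,j},\qquad g_{l,j}\colon P_{l,j}\to P_{l+1,j}.\]
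The maps $g_{l,j}f_{l,j}$ and $f_{l+1,j}g_{l,j+1}$ agree on $\pi_n$. Hence their restrictions to $\Gamma_{l,j+1}$ are
homotopic in $P_{l+1,j}$.

Form $X_j$ from $\bigsqcup_lP_{l,j}$ by attaching, for each $l$, the cylinder $\Gamma_{l,j}\times[0,1]$. Its bottom is
attached by the inclusion in $P_{l,j}$ and its top by $g_{l,j}$. Define a map $X_{j+1}\to X_j$ as follows.
On $P_{l,j+1}$ it is $f_{l,j}$. On the lower half of the $l$th cylinder it is $(x,t)\mapsto(f_{l,j}(x),2t)$.
On the upper half it is the homotopy just found.

Let $X_j^l$ be the union of $P_{0,j},\dots,P_{l,j}$ and the cylinders between them. It is a finite complex of dimension
at most $n+1$, and its preimage in $X_{j+1}$ is $X_{j+1}^l$. Put $X=\lim X_j$. The projection $X\to X_0=[0,\infty)$ is
proper, since the preimage of $[0,l]$ is the compactum $K_l=\lim_jX_j^l$. So $X$ is a local compactum of dimension at
most $n+1$.

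The union of $P_{l,j}$ and the cylinders in $X_j^l$ deformation retracts onto $P_{l,j}$. The remaining cells of $X^l_j$
are the $(n+1)$-cells of the $P_{i,j}$, $i<l$. Their attaching spheres are null-homologous in $P_{i,j}$, and so
their images under the retraction are null-homologous in $P_{l,j}$. Therefore $H_n(X_j^l)=G_{l,j}$.
The maps $X_{j+1}^l\to X_j^l$ and $X_j^l\subset X_j^{l+1}$ induce the bonding maps and the shifts.
\end{proof}

The groups $G_{l,j}$ will be extensions of subgroups of a fixed group by products of towers of solenoidal type, which
are removed one at a time as $l$ grows.%
\footnote{The resulting interplay of sums and products resembles the examples of incomplete quotients of complete
(LF)-spaces due to K\"othe and Grothendieck \cite[\S31]{Ko}.}
We write $\hat\Z_p$ for the $p$-adic integers.

\begin{proof}[Proof of Theorem \ref{thC}. (1)]
Let $\kappa=\ker\varphi$. Since $\Ext(B/\varphi A,A)\to\Ext(B/\varphi A,\varphi A)$ is onto, there is a countable group
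$\tilde B\supset A$ with an isomorphism $\tilde B/\kappa\simeq B$ that restricts to $\varphi$ on $A$.
Write $\tilde B$ as the union of finitely generated subgroups $B_0\subset B_1\subset\cdots$.

For $i\in\N$ choose a prime $p_i\in\{2,3\}$, a homomorphism $\chi_i\colon\tilde B\to\hat\Z_{p_i}/\Z$ vanishing on $A$, and
an element $a_i\in\kappa\cap B_i$, so that
\begin{enumerate}
\item[(i)] for each $i$, either $\chi_i=0$ or $a_i=0$;
\item[(ii)] for each $b\in\tilde B\but A$, we have $\chi_i(b)\ne0$ for infinitely many $i$;
\item[(iii)] for each $a\in\kappa$ and $p\in\{2,3\}$, we have $(a_i,p_i)=(a,p)$ for infinitely many $i$.
\end{enumerate}
There are only countably many requirements, so it suffices to see that (ii) can be met for a single $b$.
Some homomorphism from $\tilde B/A$ to a group $\Z/q^\infty$, $q$ prime, is nonzero on $b$, and $\hat\Z_p/\Z$ contains
$\Z/q^\infty$ for $p\ne q$.

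Put $G_{l,j}=0$ for $j\le l$. For $j>l$ put
\[G_{l,j}=\big\{(b,s_l,\dots,s_{j-1})\ \big|\ b\in B_l,\ \ s_i\in p_i^j\hat\Z_{p_i},\ \ s_i+\Z=\chi_i(b)\big\}.\]
Since $\Z$ is dense in $\hat\Z_p$, this is an extension of $B_l$ by $\prod_{l\le i<j}p_i^j\Z$, so it is finitely
generated. The bonding maps forget the last coordinate. For $j>l+1$ the shift is
\[(b,s_l,s_{l+1},\dots)\mapsto(b+s_la_l,\,s_{l+1},\dots).\]
Here $s_la_l$ means $0$ if $a_l=0$; otherwise $s_l$ is an integer by (i). The shift is well defined because
$a_l\in A\cap B_l$. Let $X$ be given by Lemma \ref{telescope}.

\emph{Computation of $pH_n(X)$.}
In a thread of $G_l$ each $s_i$ is divisible by all powers of $p_i$, so it is zero. Then $\chi_i(b)=0$ for all $i\ge l$,
and $b\in A$ by (ii). Thus $\lim G_l$ consists of the threads $(a,0,0,\dots)$ with $a\in A\cap B_l$, and $pH_n(X)=A$.

\emph{Computation of $qH_n(X)$.}
Let $\bar B_l$ be the image of $B_l$ in $B$. The maps $(b,s_l,\dots)\mapsto b+\kappa$ define epimorphisms
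$G_l\to\bar B_l$ that commute with the shifts. We will show that the quotients $I_l$ and $\bar B_l$ of $G_l$ coincide.

Let $D$ be divisible. By \eqref{petkova}, $I_l^D$ consists of the terms $u_l$ of all families of morphisms
$u_m\colon G_m\to D$ that are compatible with the shifts. Every homomorphism $\bar B_l\to D$ extends to $B$ and so gives
such a family. It remains to show that in any such family $u_l$ factors through $\bar B_l$.

For $a\in A$ let $u(a)$ be the value of $u_m$ on the thread $(a,0,0,\dots)$, where $a\in B_m$. It does not depend on $m$.
For $l\le i<j$ let $e_{i,j}\in G_{l,j}$ have $s_i=p_i^j$ and all other coordinates zero.
For large $j$ the shifts take $e_{i,j}$ to $(p_i^ja_i,0,\dots,0)\in G_{i+1,j}$. Hence for each $i\ge l$,
\begin{equation}\label{value}
u_l(e_{i,j})=p_i^ju(a_i)\quad\text{for all large }j.
\end{equation}
On the other hand, $u_l$ is represented by a homomorphism on $G_{l,j_0}$ for some $j_0>l$. So $u_l(e_{i,j})=0$ whenever
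$i\ge j_0$. By \eqref{value} and (iii), for each $a\in\kappa$ the element $u(a)$ is annihilated by a power of $2$ and by a
power of $3$. Thus $u$ vanishes on $\kappa$.

Now apply \eqref{value} to the finitely many $i<j_0$. It shows that for large $j$ the homomorphism
$u_l\colon G_{l,j}\to D$ vanishes on all the $e_{i,j}$, and so factors through $B_l$. As it also vanishes on
$\kappa\cap B_l$, it factors through $\bar B_l$.

We have proved that $I_l=\bar B_l$. By Theorem \ref{lc} and \eqref{supports}, $qH_n(X)=\colim\bar B_l=B$.
The map $\tau_n$ is the direct limit of the maps $A\cap B_l\to\bar B_l$, which is $\varphi$.
\end{proof}

\begin{proof}[(2)]
By (1) there is a local compactum $X$ of dimension at most $2$ whose $\tau_1$ is isomorphic to $\varphi$.
Embed it in $S^5\subset S^{n+2}$. Its complement $Y$ is a coronated polyhedron \cite[\S2.1]{M3}.
Passage to complements matches the open neighborhoods of $X$ with the compact subsets of $Y$, and the compact subsets
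of $X$ with the open neighborhoods of $Y$. The Alexander duality isomorphisms $H_1(O)\simeq H^n(S^{n+2}\but O)$ are natural in
the open set $O$. So they identify $\tau_1$ of $X$ with $\tau^n$ of $Y$.
\end{proof}

\section{$\lim^2$ and the cokernel}\label{lim2}

Let $X$ be a local compactum. We keep the notation of \S\ref{homology} and write $E_l$ for $E_l^{n+1}$.
Let $H'=\text{pro-}H_{n+1}(X)$, so that $\lim^2H'=\lim^2H_{n+1}(P_\alpha)$. Let $H'_l$ be the cokernel of
$\text{pro-}H_{n+1}(K_l)\to H'$. The exact sequences of the pairs $(U,U_{\le l})$ give
\[0\to H'_l\to E_l\to N_l\to0.\]
The kernel of $H'\to H'_l$ is of finite type, so $\lim^2H'\simeq\lim^2H'_l$ by Lemma \ref{duality}.
We obtain exact sequences, compatible as $l$ varies,
\begin{equation}\label{d}
\derlim1E_l\to\derlim1N_l\xrightarrow{\ d_l\ }\derlim2H'.
\end{equation}

\subsection{Coherent families}
For $h\in\N^\N$ let $\Delta_h=\{(l,k)\mid k\le h(l)\}$. A family of functions $\Phi_h\colon\Delta_h\to\Z$ is
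\emph{coherent} if any two of them differ at only finitely many points of their common domain.
By \cite{MP} (see also \cite[Theorem 2.1]{Be}), $\lim^1\mathbf A=0$ if and only if for every coherent family there is a
function $\psi\colon\N^2\to\Z$ that differs from each $\Phi_h$ at only finitely many points of $\Delta_h$.
Coherent families are the standard tool for direct sums of towers \cite{MP}, \cite{BBM}.
Lemma \ref{tails} allows us to apply them to the systems $E_l$, which need not have this form.

We use the description of $\lim^1$ by torsors. An element of $\lim^1G$ is an isomorphism class of inverse systems of
$G_\alpha$-torsors with equivariant bonding maps; choosing a point in each torsor gives the usual $1$-cocycle.
The element is zero if and only if the system has a thread. Induced maps on $\lim^1$ are given by pushing torsors
forward.

\begin{lemma}\label{coherent}
Let $\xi\in\lim^1E_m$. For each $l\ge m$ let $E_l\to T_l$ be a morphism to a tower $T_l=(T_{l,k})_k$ of countable groups,
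and let $\xi_l\in\lim^1T_l$ be the image of $\xi$. Then $\xi_l=0$ for all but finitely many $l$, provided that either

(a) $\lim^1\mathbf A=0$, or

(b) the bonding maps of all the towers $T_l$ are injective.
\end{lemma}

\begin{proof}
Represent $\xi$ by a system of torsors $\Xi(U)$, and let $\Xi_l(U)$ be its pushforward to $E_l(U)$.
Represent $E_l\to T_l$ by neighborhoods $U^{l,0}\supset U^{l,1}\supset\cdots$ and homomorphisms
$E_l(U^{l,k})\to T_{l,k}$ that commute with the bonding maps. Let $S_{l,k}$ be the pushforward of $\Xi_l(U^{l,k})$ to
$T_{l,k}$. Then $S_l=(S_{l,k})_k$ is a tower of countable sets, and it has a thread if and only if $\xi_l=0$.

If $U_{>l-1}\subset U^{l,k}$, then $\Xi_l(U\cap U^{l,k})\to\Xi_l(U)$ is a bijection by Lemma \ref{tails}(b).
In this case we have a map
\[\sigma_{l,k}\colon\ \Xi(U)\to\Xi_l(U)\simeq\Xi_l(U\cap U^{l,k})\to\Xi_l(U^{l,k})\to S_{l,k}.\]
Whenever they are defined, these maps commute with the bonding maps in $U$ and in $k$.

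For each $h\in\N^\N$, use Lemma \ref{tails}(c) to choose $U(h)$ such that $U(h)_{>l-1}\subset U^{l,h(l)}$ for all $l\ge m$.
Choose a point $t_h\in\Xi\big(U(h)\big)$ and put
\[\Phi_h(l,k)=\sigma_{l,k}(t_h)\in S_{l,k}\qquad(l\ge m,\ k\le h(l)).\]
For fixed $l$ the values $\Phi_h(l,k)$ form an initial segment of a thread, in the sense that they are compatible with
the bonding maps.

Given $h$ and $h'$, let $U=U(h)\cup U(h')$. Then $U_{>l-1}\subset U^{l,k}$ for all $(l,k)\in\Delta_h\cap\Delta_{h'}$ with
$l\ge m$. The images of $t_h$ and $t_{h'}$ in $\Xi(U)$ differ by an element of $E_m(U)$. By Lemma \ref{tails}(a) they become
equal in $\Xi_l(U)$ for all large $l$. So $\Phi_h$ and $\Phi_{h'}$ differ at only finitely many points.
If we identify each $S_{l,k}$ with a subset of $\Z$ and put $\Phi_h(l,k)=0$ for $l<m$, we get a coherent family.

Suppose that the set $\Lambda$ of those $l$ for which $S_l$ has no thread is infinite.

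In case (a), let $\psi$ be as above. For each $l\in\Lambda$ choose $h(l)$ so that $\psi(l,0),\dots,\psi(l,h(l))$ is not
a compatible sequence of points of $S_{l,0},\dots,S_{l,h(l)}$. Extend $h$ to $\N$ arbitrarily.
Then $\Phi_h$ differs from $\psi$ in the $l$th column for every $l\in\Lambda$, a contradiction.

In case (b), the bonding maps of $S_l$ are injective. So for $l\in\Lambda$ the images of the sets $S_{l,k}$ in $S_{l,0}$ have
empty intersection. Let $\Phi_0$ correspond to the zero function, and choose $h(l)$ so that $\Phi_0(l,0)$ is not in the image
of $S_{l,h(l)}$. Then $\Phi_h(l,0)\ne\Phi_0(l,0)$ for every $l\in\Lambda$, which contradicts coherence.
\end{proof}

\subsection{Embedding and nonvanishing}

\begin{proof}[Proof of Theorem \ref{thD}. (1)]
The pro-group $G_l$ is isomorphic to a tower of finitely generated groups. Its subobject $N_l$ is given by a directed
family of subgroups of the terms of this tower. There are only countably many such subgroups, so $N_l$ is also
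isomorphic to a tower $T_l$ of finitely generated groups.

Let $e\in\lim^1N_m$ and suppose that $d_m(e)=0$. By \eqref{d}, $e$ is the image of some $\xi\in\lim^1E_m$.
Apply Lemma \ref{coherent}(a) to the morphisms $E_l\to N_l\simeq T_l$. It shows that $e$ maps to zero in $\lim^1N_l$ for
large $l$. Hence the maps $d_l$ define an embedding
\[\colim_l\Ext(M_l,\Z)\simeq\colim_l\derlim1N_l\ \hookrightarrow\ \derlim2H'.\]
By Theorem \ref{thB}, $\coker\tau_n$ is a subgroup of the group on the left.
\end{proof}

\begin{proof}[(2)]
Let $X$ be the space constructed in the proof of Theorem \ref{thC}(1) for $A=B=0$.
Then $I_l=0$, so $N_l=G_l$, and $G_{l,j}=\prod_{l\le i<j}p_i^j\Z$.
Let $T_i$ be the tower $(p_i^j\Z)_{j>i}$. Its bonding maps are injective, and $\lim^1T_i\simeq\hat\Z_{p_i}/\Z\ne0$.

Since $\lim^1$ of towers commutes with products, $\lim^1N_0=\prod_i\lim^1T_i$.
Choose $e=(e_i)\in\lim^1N_0$ with all $e_i\ne0$. If $d_0(e)=0$, then $e$ is the image of some $\xi\in\lim^1E_0$.
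For the morphisms $E_l\to N_l\to T_l$ we then have $\xi_l=e_l\ne0$ for all $l$, contrary to Lemma \ref{coherent}(b).
So $d_0(e)$ is a nonzero element of $\lim^2H_{n+1}(P_\alpha)$.
\end{proof}

\end{document}
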